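# Range Reporting for Time Series in Optimal Query Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fréchet queries problem asks to store $n$ time series so that those within continuous Fréchet distance $\rho$ of a query time series can be listed quickly. For curves with a constant number $t$ of vertices, Blank and Driemel gave upper bounds with about $t$ logarithmic factors and lower bounds with about $t/2$. We close this gap on the pointer machine. For $t\ge4$, our data structure has size $O(n\log^{\lfloor t/2\rfloor-1+\varepsilon}n)$ and query time $O(\log n\,(\log n/\log\log n)^{\lfloor t/2\rfloor-2}+k)$, where $k$ is the output size. The query time is optimal among all structures of size $n\log^{O(1)}n$. The size is optimal, up to the $\varepsilon$, among all structures with query time $\log^{O(1)}n+O(k)$. We also determine the trade-off for larger sizes, and for stored and query curves of different complexities, where we strengthen the known lower bounds.

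## 1 Introduction

A time series is a polygonal curve on the real line. We want to preprocess a set $S$ of $n$ time series with at most $t_s$ vertices each, together with a threshold $\rho$. A query is a time series with at most $t_q$ vertices, and it asks for all members of $S$ within Fréchet distance $\rho$. Throughout, $t_s$ and $t_q$ are constants and $k$ is the output size.

**Previous work: Exact setting.** Afshani and Driemel [4] studied the problem in the plane. For time series their method costs $O(t_s^2)$ logarithmic factors. Cheng and Huang [13] obtain logarithmic query time in any dimension, with space polynomial in $n$.

The closest work is that of Blank and Driemel [7], who reduce the problem for time series to rectangle stabbing and to orthogonal range searching. They obtain the following bounds, and we know of no later improvement.

| Size | Query time |
|---|---|
| $O(n\log^{t_q-2}n)$ | $O(\log^{t_q-1}n+k)$ |
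| $O(n(\log n/\log\log n)^{t_s-1})$ | $O(\log n\,(\log n/\log\log n)^{t_s-3}+k)$ |

Their lower bounds are those of the same two problems in dimension $\lfloor\min\{t_s,t_q\}/2\rfloor$.

**Previous work: Approximation and simplification.** Approximate near-neighbor structures for time series, such as those of Bringmann et al. [9], use the signatures of Driemel, Krivošija and Sohler [14], which discard short nested edges. Signatures also lead to exact algorithms for a single pair of curves [6, 8], where the beginning and the end of the curves need special treatment. Both ideas reappear in Section 6.

**Our results.** Put
$$\alpha=\left\lfloor\frac{\min\{t_s,\ t_q+2\}}2\right\rfloor,\qquad \beta=\left\lfloor\frac{\min\{t_q,\ t_s+2\}}2\right\rfloor .$$

**Theorem 1.** *Let $t_s,t_q\ge4$ and $\varepsilon>0$ be constants. The following hold for the Fréchet queries problem on a pointer machine.*

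1. *For every $h$ with $\log^{\beta-1+\varepsilon}n\le h\le n$, there is a data structure of size $O(nh)$ with query time $O(\log n\,(\log n/\log h)^{\alpha-2}+k)$.*
2. *Every data structure of size $nh$, $h\ge2$, needs query time $\Omega(\log n\,(\log n/\log h)^{\alpha-2}+k)$.*
3. *Every data structure with query time $\log^{O(1)}n+O(k)$ needs size $\Omega(n(\log n/\log\log n)^{\beta-1})$.*

For $h=\log^{\beta-1+\varepsilon}n$ with $\varepsilon<1$, part 1 improves both structures of [7] in both size and query time.

Sections 2 and 3 fix the definitions and the known tools, and Section 4 proves the lower bounds. Sections 5 and 6 show that $d_F(q,s)\le\rho$ can always be certified by tests on disjoint sets of vertices, of which at most two are essentially two-sided.

Section 7 treats dominance reporting in $d$ dimensions. In the published solutions known to us, the exponent of the logarithm in the query time is $d-O(1)$, even on the word RAM [2, 15]. We reduce it to $\lfloor d/2\rfloor-1$ by removing two coordinates for each logarithmic factor. Section 8 handles the two-sided tests and assembles the data structure.

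## 2 Problem Definition

The time series $\langle s_1,\dots,s_t\rangle$ is the linear interpolation of the real numbers $s_1,\dots,s_t$, and its *complexity* is $t$. A *traversal* of two time series moves along both from start to end, continuously and without going back. Either curve may wait. The traversal is *feasible* if the two current points are always within distance $\rho$. We have $d_F(q,s)\le\rho$ exactly if a feasible traversal exists.

A *cell* of the free space diagram corresponds to an edge of $q$ and an edge of $s$. Within a cell, the pairs of points at distance at most $\rho$ form a convex set [5].

**Problem 2 (Fréchet queries).** Store $n$ time series of complexity at most $t_s$ and a number $\rho\ge0$. Given a time series $q$ of complexity at most $t_q$, report each stored $s$ with $d_F(q,s)\le\rho$ once.

**Example 3.** Let $q_1<q_2$ and $s_2<s_1<s_3$. Then $d_F(\langle q_1,q_2\rangle,\langle s_1,s_2,s_3\rangle)\le\rho$ holds exactly if
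$$s_1-\rho\le q_1\le s_2+\rho\qquad\text{and}\qquad|q_2-s_3|\le\rho .$$
The interval for $q_2$ has the same length for every stored curve, and it will cost no more than one inequality. The interval for $q_1$ can be arbitrarily short. Such intervals account for the term $+2$ in $\alpha$ and $\beta$.

## 3 Data Structure Techniques

Memory is accessed only by following pointers. Our query algorithms add and compare reals and extract digits of $O(\log n)$-bit integers. The cited lower bounds count only pointer steps. We write $[K]=\{0,\dots,K-1\}$ and order points coordinatewise.

**Rectangle stabbing.** Here one stores boxes in $\mathbb R^D$, $D\ge2$, and reports those containing a query point. With size $nh$, the query time is $\Omega(\log n\,(\log n/\log h)^{D-2}+k)$ [2].

**Orthogonal range searching.** Here one stores points in $\mathbb R^D$ and reports those in a query box. Query time $\log^{O(1)}n+O(k)$ requires size $\Omega(n(\log n/\log\log n)^{D-1})$ [11]. By scaling, both lower bounds hold inside $[0,1]^D$.

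**Dominance reporting.** Here one stores points and reports all $p\le x$ for a query point $x$. We use two results of Afshani [1] for $m$ points in $\mathbb R^3$. Ties can be removed by perturbation.

- There is a pointer machine structure of size $O(m)$ with query time $O(\log m+k)$.
- For $K\le m$ there is a *$K$-shallow cutting*. This is a set of $O(m/K)$ *apexes*, each dominating $O(K)$ input points, such that every $x$ dominating at most $K$ input points is dominated by an apex.

## 4 Lower Bounds

The reduction of [7] spends two vertices of each curve on every coordinate. Example 3 lets us save one vertex at each end of the curve that encodes the point. For $D\ge2$, a point $p\in[0,1]^D$ and a box $R=\prod_i[l_i,r_i]\subseteq[0,1]^D$, define
$$a(p)=\langle p_1,\ \ 10+p_2,\ p_2,\ \dots,\ 10+p_{D-1},\ p_{D-1},\ \ 10+p_D\rangle,$$
$$b(R)=\langle l_1+1,\ r_1-1,\ \ 11+l_2,\ r_2-1,\ \dots,\ 11+l_{D-1},\ r_{D-1}-1,\ \ 11+l_D,\ 9+r_D\rangle .$$
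Their complexities are $2D-2$ and $2D$.

**Lemma 4.** *We have $d_F(a(p),b(R))\le1$ if and only if $p\in R$.*

*Proof.* Let $p\in R$, and repeat the first and the last vertex of $a(p)$. Corresponding vertices of the two curves are then within distance 1.

Conversely, take a feasible traversal. The level 5 cuts $a(p)$ into $2D-2$ pieces with one vertex each. The $2D-2$ inner vertices of $b(R)$ are alternately at most 0 and at least 11, so the $j$-th of them is matched into the $j$-th piece. This gives $p_i\le r_i$ for $i<D$ and $p_i\ge l_i$ for $i>1$. The endpoints give $p_1\ge l_1$ and $p_D\le r_D$. ∎

Storing the curves $b(R)$ with $D=\alpha$ solves rectangle stabbing. Storing the curves $a(p)$ with $D=\beta$ solves orthogonal range searching. This proves parts 2 and 3 of Theorem 1.

## 5 Predicates of a Schedule

In Sections 5 and 6 we freely use three symmetries: exchanging $q$ and $s$, reflecting both curves, and reversing both curves.

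The *type* of a time series records its complexity and the outcomes of all comparisons $u\le v$ and $u\le v+2\rho$ between two of its vertices. We delete repeated vertices and vertices at which the curve does not turn. This preserves Fréchet distances, and the type determines what is deleted. Each curve then alternates between *peaks* and *valleys*. For now, assume that both curves have at least two vertices and that one has at least three.

A *schedule* is a sequence of cells from the first to the last in which each step advances one curve by one edge. In [7] this is called a valid sequence of cells. Each step *passes* an inner vertex of one curve *on* the current edge of the other. A schedule is *feasible* if a feasible traversal follows it.

A cell is *mixed* if its two edges have opposite directions. Mixed and non-mixed cells alternate along a schedule. We group the vertices into a sequence of *events*.

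- A mixed cell that is neither first nor last is entered and left by passing two vertices. If they lie on different curves, they form a *joint*, and they are both peaks or both valleys. Otherwise they span an edge, which we call a *wiggle*.
- If the first cell is not mixed, $(q_1,s_1)$ is a joint. If it is mixed and is left by passing, say, $s_2$, then $(q_1,s_2)$ is a joint and $s_1$ is *loose*. The last cell is treated likewise.

Every vertex is loose or belongs to exactly one event. The first and last events are distinct joints. The schedule has the following *predicates*.

- A joint $(q_i,s_j)$ has the predicates $q_i\le s_j+\rho$ and $s_j\le q_i+\rho$.
- A falling wiggle $s_js_{j+1}$ passed on the rising edge $q_iq_{i+1}$ has the *forward* predicate $s_j\le q_{i+1}+\rho$ and the *backward* predicate $q_i\le s_{j+1}+\rho$.
- A loose peak $s_1$ has the predicate $s_1\le q_1+\rho$.

The remaining cases are symmetric. The next lemma is a one-dimensional form of the predicate characterization in [4, 7].

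**Lemma 5.** *Let a schedule be feasible for $(q,s)$. Then $(q,s)$ satisfies its predicates. Moreover, every pair with the same types that satisfies these predicates has Fréchet distance at most $\rho$.*

*Proof.* In a feasible traversal, corresponding endpoints are within distance $\rho$, and each inner vertex is within distance $\rho$ of the edge on which it is passed. These two facts imply the predicates. Conversely, given the types, the predicates imply the two facts.

Let $v_1,\dots,v_m$ be the vertices passed on a rising edge from $x$ to $y$. Feasibility gives $v_a\le v_b+2\rho$ for $a<b$, and this carries over to every pair with the same types. In such a pair, match $v_b$ to
$$\max\{x,\ v_1-\rho,\ \dots,\ v_b-\rho\}.$$
These points lie on the edge, appear in order, and are within distance $\rho$ of their vertices. Falling edges are symmetric. Convexity within cells completes a feasible traversal. ∎

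## 6 Reducing the Number of Predicates

An edge is *nested* if it has two neighboring edges and is no longer than either. *Removing* it means deleting its two endpoints.

**Lemma 6.** *Let $s^-$ arise from $s$ by removing a nested edge of length at most $2\rho$. If $d_F(q,s^-)\le\rho$, then $d_F(q,s)\le\rho$.*

*Proof.* Say the edge falls from $u$ to $v$, so the new edge of $s^-$ rises through $[v,u]$. In a feasible traversal, $q$ is at most $v+\rho$ when $s^-$ is at $v$, and at least $u-\rho$ when $s^-$ is at $u$. Since $u-\rho\le v+\rho$, at some time in between $q$ lies in $[u-\rho,v+\rho]$. Let $q$ wait there while $s$ goes up to $u$, down to $v$, and back. ∎

A pair with $d_F(q,s)\le\rho$ is *minimal* if no such removal, from either curve, keeps the distance at most $\rho$. An *excursion* is a subcurve that starts and ends at the same level and stays on one side of it.

**Observation 7.** *Consider a period in a feasible traversal of a minimal pair during which one curve waits. The other curve does not run through a nested edge and return to its starting level along the next edge. Moreover, every excursion in this period turns at most once.*

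*Proof.* Such an edge would have length at most $2\rho$, and cutting the loop out of the traversal would remove it. If an excursion turns more than once, the shortest edge between two of its turning points gives such a loop. ∎

Fix a minimal pair and a feasible schedule that minimizes the total length of the wiggles. A falling wiggle $s_js_{j+1}$ passed on $q_iq_{i+1}$ is

- *closing* if $s_m<s_j$ for all $m>j$, and $q_l\ge s_j-\rho$ for all $l>i$;
- *opening* if $s_m>s_{j+1}$ for all $m\le j$, and $q_l\le s_{j+1}+\rho$ for all $l\le i$.

Reversing the curves exchanges the two notions.

**Lemma 8.** *Let $s_js_{j+1}$ be a wiggle as above.*

1. *If it is not closing, then $s_{j+2}\ge s_j$ and $s_{j-1}>s_{j+1}$. If it is not opening, then $s_{j-1}\le s_{j+1}$ and $s_{j+2}<s_j$. In particular, it is opening or closing.*
2. *If it is closing, then no later wiggle passed on the same edge is opening.*

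*Proof.* In a mixed cell, the difference of the two curves changes in the same direction whichever curve advances. So every monotone path between two feasible positions in the cell is feasible. We may therefore assume that the vertices of each joint are matched to each other when they are passed. We may also assume that $q$ waits at some level $z\ge s_j-\rho$ during our wiggle.

For part 1, follow the traversal from the end of the wiggle. Stop as soon as $s$ is back at level $s_j$, or $q_{i+1}$ has been passed and $q$ is at level $z$. If we never stop, the wiggle is closing.

Otherwise let $Q$ and $S'$ be the subcurves traversed since the start of the wiggle. Then $Q\ge z$ and $S'\le s_j$. Feasibility gives $S'\subseteq[z-\rho,s_j]$ and $Q\subseteq[z,s_j+\rho]$. Thus all of $S'$ is within distance $\rho$ of $z$, and all of $Q$ is within distance $\rho$ of $s_j$.

*Case 1: $S'$ ends at level $s_j$.* We may traverse $S'$ first and then $Q$. By Observation 7, $S'$ turns only at $s_{j+1}$, and the wiggle is not nested. Hence $s_{j+2}\ge s_j$ and $s_{j-1}>s_{j+1}$.

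*Case 2: $S'$ stays below $s_j$ after its start, and $Q$ ends at level $z$.* We may traverse $Q$ first and then $S'$. By Observation 7, $Q$ turns at most at $q_{i+1}$. So the schedule stays feasible if $q_{i+1}$ is passed directly after $s_j$.

In the old schedule, let $s_js_{j+1},\dots,s_{m-2}s_{m-1}$ be the wiggles from ours up to the event containing $q_{i+1}$.

- If this event is the joint $(q_{i+1},s_m)$, these wiggles are replaced by edges among $s_{j+1}s_{j+2},\dots,s_{m-1}s_m$. The total length drops by at least $s_j-s_m$, which is positive because $s_m$ lies on $S'$.
- If it is the wiggle $q_{i+1}q_{i+2}$, that wiggle disappears and the others are replaced by $s_{j+1}s_{j+2},\dots,s_{m-3}s_{m-2}$. The total length drops by at least $s_j-s_{m-1}>0$.

Both contradict the choice of the schedule, so Case 2 does not occur. The statement about opening wiggles follows by reversal.

For part 2, by part 1 and induction it suffices to consider the next wiggle $s_{j+2}s_{j+3}$. Suppose it is opening. Then $s_{j+2}<s_j$ and $s_{j+3}<s_{j+1}$, so $s_{j+1}s_{j+2}$ is nested. The level $z'$ of $q$ when $s_{j+3}$ is passed satisfies $s_j-\rho\le z'\le s_{j+3}+\rho$. Hence $q$ can rise to $z'$ while $s$ waits at $s_j$, and then wait during both wiggles. This contradicts Observation 7. ∎

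We distinguish four kinds of *tests*.

| Kind | Form |
|---|---|
| one-sided | $q_i\le s_j+\rho$, or $s_j\le q_i+\rho$ |
| joint | $s_j-\rho\le q_i\le s_j+\rho$ |
| stabbing | $s_j-\rho\le q_i\le s_{j'}+\rho$ with $j\ne j'$ |
| range | $q_i-\rho\le s_j\le q_{i'}+\rho$ with $i\ne i'$ |

A *certificate* consists of two types and a set of tests such that

- no vertex occurs in two tests,
- at most two of the tests are stabbing or range tests, and
- every pair of these types that passes the tests has Fréchet distance at most $\rho$.

**Lemma 9.** *Any two time series with $d_F(q,s)\le\rho$ have the types and pass the tests of some certificate.*

*Proof.* If one curve is a single vertex, one test compares it with the maximum and the minimum of the other. Otherwise, remove edges until the pair is minimal. Whether an edge is nested and has length at most $2\rho$ depends only on the type. By Lemma 6, it thus suffices to find tests for the minimal pair. If both curves are segments, two joint tests suffice. Otherwise we simplify the predicates of the schedule fixed above and apply Lemma 5.

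Let $C$ be the first closing wiggle. If $C$ is also opening, let $O=C$. Otherwise let $O$ be the last wiggle before $C$, or the last wiggle overall if $C$ does not exist. If $O$ exists, it is opening by Lemma 8.

If $O$ exists, the *head* consists of the events up to $O$ and a possible loose first vertex. If $C$ exists, the *tail* consists of the events from $C$ on and a possible loose last vertex. If $O=C$, its first vertex and forward predicate go to the tail, while its second vertex and backward predicate go to the head. All other events are joints and give joint tests.

If there is no tail but there is a loose last vertex, its predicate implies one predicate of the last joint. With the other one it forms a stabbing or range test. The same applies at the start.

It remains to treat the tail, as the head is symmetric. Say $C=s_js_{j+1}$ is falling and is passed on $q_iq_{i+1}$.

*Step 1.* Every tail predicate of the form $s_m\le q_l+\rho$ has $m\ge j$ and $l>i$. Replace all of them by
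$$s_j\le q^*+\rho,\tag{1}$$
where $q^*$ is a lowest vertex of $q$ after $q_i$. Since $C$ is closing, (1) holds. Given the types, it implies the replaced predicates.

The remaining tail predicates have the form $q_l\le s_m+\rho$. None has $m=j$, and only the backward predicate of $C$ can have $m=j+1$. They involve only tail vertices, except for the backward predicates of wiggles passed on $q_iq_{i+1}$.

*Step 2.* We drop these backward predicates. By Lemma 8, the valleys of these wiggles are non-decreasing, so all the predicates follow from
$$q_i\le s_{j+1}+\rho .\tag{2}$$
If $O=C$, then (2) is a backward predicate of the head. Otherwise $C$ is not opening, so $s_{j-1}\le s_{j+1}$. Consider the event before $C$.

- If it is a joint or a wiggle of $s$, it has the predicate $q_i\le s_{j-1}+\rho$, which implies (2).
- If it is a wiggle of $q$, it is $O$, so $q_i$ is lower than all earlier vertices of $q$. The event containing $s_{j-1}$ has a joint or backward predicate $q_l\le s_{j-1}+\rho$ with $l\le i$, which implies (2).

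So the tail drops only backward predicates, and it relies on joint or backward predicates outside the tail. Symmetrically, the head drops only forward predicates, and it relies on joint or forward predicates outside the head. Hence no predicate on which we rely is itself dropped.

*Step 3.* If two of the remaining predicates $q_l\le s_m+\rho$ share a vertex, the types determine one that implies the other. We repeatedly discard the weaker one, and obtain vertex-disjoint one-sided tests that avoid $s_j$. If one of them contains $q^*$, it forms a stabbing test with (1). Otherwise (1) is a further one-sided test. ∎

## 7 Dominance Reporting

We use a large constant integer $\kappa$ and a small constant $\gamma>0$, and set
$$w=\lceil\gamma\log h\rceil,\qquad B=\big\lceil(\log(8n)/w)^{1/\kappa}\big\rceil,\qquad \Lambda=B^\kappa,\qquad L=w\Lambda .$$
Then $2^L\ge8n$, $L=\Theta(\log n)$ and $\Lambda=\Theta(\log n/\log h)$. Since $h\ge\log n$, we also have $L=2^{O(w)}$.

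The notation $O^*(\cdot)$ hides constant factors and factors $B^{c_1}2^{c_2w}$. Here $c_1$ depends only on the dimension, and $c_2$ only on the dimension and $\kappa$. We have $B=O(h^{1/\kappa})$ and $2^w=O(h^\gamma)$. Choosing first $\kappa$ and then $\gamma$ makes the hidden factor $O(h^{\varepsilon/(\beta-1+\varepsilon)})$. For $h\ge\log^{\beta-1+\varepsilon}n$ this gives
$$O^*(n\Lambda^{\beta-1})\subseteq O(nh).\tag{3}$$

### 7.1 Searching in many catalogs

Our recursion ends in many three-dimensional dominance queries, and we cannot spend $\log n$ time on each. We therefore need a form of fractional cascading [12]. For general orthogonal subdivisions it has an unavoidable overhead [3], which we avoid by using monotonicity. Shallow cuttings at several scales were used to guide searches by Nekrich [16]. That a box looks like a slab in a cell avoiding its edges goes back to Overmars and Yap [17].

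**Definition 10.** A single set, called a *catalog*, is a *system of length* 1, and its only *selection* is itself. A rooted tree of height $O(a)$ and degree $2^{O(wm)}$, with a system of length $m$ at every node, is a system of length $am$. A selection consists of a path starting at the root and of selections in the systems at some nodes of this path.

We allow only a constant nesting depth and lengths up to $\Lambda^2$. The *size* of a system is the number of its nodes and catalogs plus the total size of the catalogs.

**Lemma 11.** *A system of length $m$ and size $N$ with catalogs in $[2^L]^3$ can be stored in $O(N)$ space so that the following holds. Given a selection and $x\in[2^L]^3$, the $k$ points $p\le x$ in the selected catalogs can be reported in $O(L+wm+k)$ time.*

*Proof.* A *dyadic tree* has the root box $[2^L]^3$, and each inner node halves its box in one coordinate. Its depth is at most $3L$. Its *crossing number* is the largest number of leaves met by an axis-parallel grid line.

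To *overlay* two dyadic trees, continue with the second tree in each leaf of the first, skipping cuts that miss the current box. The result is a dyadic tree whose crossing number is at most the sum of the two crossing numbers.

Put $\mu=wm$. We prove the following claim by induction on the nesting depth.

> For every constant $C$, the system can be stored in $O(N)$ space together with $2^{O(\mu)}$ dyadic trees, called *guides*. They have crossing number $2^{O(\mu)}$ and at most $N/2^{C\mu}$ inner nodes in total. A selection names one guide in $O(\mu)$ time. Given the leaf of that guide containing $x$, the query takes $O(\mu+k)$ time. The constants in $2^{O(\mu)}$ do not depend on $C$.

The lemma follows by searching the named guide in $O(L)$ time.

*A single catalog.* Let $K=2^{C'w}\ge L$ for a large constant $C'$. If the catalog has at most $K$ points, we use a one-node guide and the structure of [1]. Otherwise take a $K$-shallow cutting, and round its apexes down to the grid. Build the structure of [1] for the whole catalog and for the points below each apex.

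Let $X$ be the set of grid points dominated by an apex. If we know an apex above $x$, the query takes $O(w+k)$ time. If $x\notin X$, then $k>K\ge L$, and we can afford to query the whole catalog.

The guide stops at a box that lies inside $X$, is disjoint from $X$, or meets no axis-parallel line through an apex. In the first case one apex covers the box. In the third case, each orthant below an apex that meets the box restricts it in at most one coordinate. So three apexes cover the part of the box in $X$. The leaf stores these apexes.

Any other box has its lowest corner in $X$ and its highest corner outside. It therefore has an edge, in some direction $i$, with exactly one endpoint in $X$. We halve coordinate $i$.

Consider a line in direction $i$. The number of leaves it meets is one more than the number of boxes it meets that are halved in coordinate $i$. Such a box is determined by its three side lengths and by which of its four edges in direction $i$ was used. Indeed, the line fixes two of its dyadic intervals, and the third contains the last point of $X$ on the line spanned by that edge.

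The crossing number is therefore $O(L^3)$. Every inner node meets one of $O(N/K)$ lines, so there are $O(NL^4/K)$ inner nodes. A large $C'$ gives the claim.

*A tree of systems.* Let the tree have height $O(a)$, and put $\nu=\mu/a$. Apply the claim, with a large constant $C'$, to the system at each node. For a node $v$, let $\mathcal O_v$ be the overlay of all guides at the nodes from the root to $v$, in this order. Its crossing number is $2^{O(\nu)}$, because $a\le\Lambda^2=2^{O(w)}$.

The *lines* of a guide are the axis-parallel lines through the corners of its non-root boxes. A *state* $(v,\Delta)$ consists of a node $v$ and a box $\Delta$ of $\mathcal O_v$. It is *live* if $\Delta$ meets a line of a guide at $v$ or below $v$. There are $O(N/2^{C'\nu})$ lines, and each makes $2^{O(\nu)}$ states live. For large $C'$ we can thus spend $2^{O(\nu)}$ space on each live state.

Let $\Delta_v$ be the first box on the search path of $x$ in $\mathcal O_v$ that is a leaf or is not live for $v$. If it is a leaf, it lies in one leaf of each guide at $v$. If it is not live, each leaf of such a guide that meets $\Delta_v$ restricts it in at most one coordinate. These leaves then cut $\Delta_v$ into parallel slabs, whose number is at most the crossing number.

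For every possible pair $(v,\Delta_v)$ we store a *record* with a search tree on these slabs for each guide at $v$. If the root box is not live for $v$, all guides at or below $v$ have a single node and no record is needed. Every other record is charged to a live state. Given the records along the selected path, the query takes $O(\nu)$ time per node, and $O(\mu+k)$ time overall.

To find the records, consider the following search from the root node and the root box. While $(v,\Delta)$ is live, move to the child of $\Delta$ in $\mathcal O_v$ that contains $x$. If $\Delta$ is a leaf, move instead to $(v',\Delta)$, where $v'$ is the next node of the path, and stop if there is none.

Let $(v,\Delta)$ be the final state. For $u$ above $v$, the box $\Delta_u$ is the leaf of $\mathcal O_u$ containing $\Delta$. For $u$ at or below $v$, it is the highest ancestor of $\Delta$ that is not live for $u$, or $\Delta$ itself if the final state is live. So, starting from the final state, stored pointers lead from record to record up and down the path, in $O(\nu)$ time each.

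It remains to find the final state. All possible searches form a tree with $O(N)$ states and depth $O(L+a)$. Call a state *heavy* if it has more than $H=2^{C''\mu}$ descendants. There are $O(N(L+a)/H)$ heavy states.

For each of the $2^{O(\mu)}$ paths from the root, the cuts made at heavy states along it form a top part of some $\mathcal O_v$. These dyadic trees are the new guides. For large $C''$ they have at most $N/2^{C\mu}$ inner nodes in total. Each of their leaves points to the first non-heavy state of the search, or to the final state if there is none.

At most $H$ states lie below a non-heavy state. The search visits such a state $(v,\Delta)$ exactly if $x\in\Delta$ and $v$ is on the path, which preorder numbers decide in constant time. Replace each choice of $v'$ by a binary search on preorder numbers. A centroid decomposition of the resulting binary tree has linear size and finds the final state in $O(\log H)=O(\mu)$ time. ∎

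### 7.2 Removing two coordinates at once

Two points are *far* if they differ in at least two coordinates. For $0\le r\le\kappa$, let $G_r=[2^{wB^r}]^d$.

**Lemma 12.** *Let $P$ be a non-empty multiset in $G_r$, and let $\phi:G_r\to[K]$ be non-decreasing, where $K=2^{O(w)}$. There is a structure of size $O^*(|P|B^r)$ that includes a system of length $B^r$. Its catalogs are subsets of $P$, each labelled with two coordinates. Given $x\in G_r$, it returns in $O(wB^r)$ time a selection and a value $a$ such that:*

1. *Either $a=\phi(x)$, or $a=\infty$ and all points of $P$ are far from $x$.*
2. *All points of a selected catalog are strictly smaller than $x$ in the two coordinates of its label.*
3. *A point $p\le x$ of $P$ lies in exactly one selected catalog if it is far from $x$ and $\phi(p)<a$. Otherwise it lies in none.*

*Proof.* For $r=0$ we store the answers for all $2^{dw}$ points $x$. For each $x$, we group the required points by the first two coordinates in which they differ from $x$.

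Let $r\ge1$ and $\nu=wB^{r-1}$. Write each coordinate as $B$ *chunks* of $\nu$ bits.

*Profiles.* For $\lambda\in\{1,\dots,B\}^d$, the *$\lambda$-box* of $x$ consists of the points that agree with $x$ in the first $\lambda_i$ chunks of coordinate $i$, for all $i$. Let $c^i(x)$ be its corner that is maximal in coordinates $1,\dots,i$ and minimal in the others. The *$\lambda$-profile* of $x$ is
$$\big(\phi(c^0(x)),\dots,\phi(c^d(x))\big).$$
Read in base $K$, it is a non-decreasing function of $x$ with values in $[K^{d+1}]$. It *jumps at $i$* if $\phi(c^{i-1}(x))<\phi(c^i(x))$, which implies $\lambda_i<B$. The construction rests on the following fact.

> (†) If $p\le x$ have the same profile and it jumps at $i$, then $p$ and $x$ agree in the first $\lambda_i$ chunks of coordinate $i$.

Otherwise $c^i(p)\le c^{i-1}(x)$, and hence $\phi(c^i(p))\le\phi(c^{i-1}(x))=\phi(c^{i-1}(p))$, contradicting the jump.

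*The region tree.* Each node $v$ has a region $R_v\subseteq G_r$, and each inner node has a vector $\lambda$. The points of $R_v$ agree in the first $\lambda_i-1$ chunks of each coordinate $i$. The root has region $G_r$ and $\lambda=(1,\dots,1)$.

To obtain the children of $v$, partition $R_v$ by $\lambda$-profile. A part whose profile has no jump becomes a leaf, and $\phi$ is constant on it. A part whose profile first jumps at $i$ is partitioned further by chunk $\lambda_i$ of coordinate $i$, and $\lambda_i$ is increased by one in these children. The tree has height $O(B)$ and degree $2^{O(\nu)}$. By (†):

> (‡) Two comparable points of $R_v$ lie in the same child exactly if they have the same profile.

Let $\pi_v(x)\in G_{r-1}$ consist of chunk $\lambda_i$ of each coordinate $i$. Prefixing the common chunks of $R_v$ defines a non-decreasing function $\psi_v$ on $G_{r-1}$ such that $\psi_v(\pi_v(x))$ is the profile of $x\in R_v$.

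We store only the nodes with $P\cap R_v\ne\emptyset$. At each stored inner node, we recursively build the structure for $\pi_v(P\cap R_v)$ and $\psi_v$.

*The line trees.* The recursion misses points that are separated from $x$ by a difference in only one chunk. For these we build, for each coordinate $j$, a tree $T_j$ of nested boxes $I\times D$. Here $I$ is an interval in coordinate $j$, and $D$ is a box in the other coordinates. We write $p_{-j}$ for the projection of $p$ to those coordinates.

The path of $x$ in $T_j$ starts with $G_r$ and imitates the path of $x$ in the full region tree.

- At an inner node $v$, first narrow $D$ until it is the projection of the $\lambda$-box of $x$. Each step fixes $w$ more bits of one coordinate, in a fixed order.
- Then narrow $I$, in one step, to the values for which $I\times D$ lies in the child of $v$ containing $x$. By (‡) and monotonicity, the result is one of at most $K^{d+1}$ intervals.
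- At the leaf, narrow $D$ in the same way to a single point.

While the path is at $v$, the box $I\times D$ consists of the points of $R_v$ that project into $D$. The tree $T_j$ has height $O(B^r)$ and degree $2^{O(w)}$. Each of its leaves stores the value of $\phi$ on it. A step that narrows $D$ to $D'$ in coordinate $i$ has the catalog
$$\{p\in P:\ p_{-j}\in D,\ \ p_i<\min D'_i,\ \ p_j<\min I\},$$
labelled with $i$ and $j$. We store the children of a node only if its box $D$ contains $p_{-j}$ for some $p\in P$. All omitted catalogs are empty.

*The query.* Follow $x$ in every $T_j$ and select all catalogs on the way. Also descend the region tree, querying the recursive structure at each node with $\pi_v(x)$. A finite answer is the profile of $x$, and we use it to find the child in $O(\nu)$ time. The descent stops at a leaf, at a child that is not stored, or at the answer $\infty$.

If one of these $d+1$ walks reaches a leaf of its full tree, we know $\phi(x)$ and set $a=\phi(x)$. Otherwise we set $a=\infty$. Finally, we replace each selected catalog by its subset of points with $\phi(p)<a$. All $K+1$ versions of every catalog are stored. The query time is $O(wB^r)$.

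*Correctness.* If some $p\in P$ is not far from $x$, then $p_{-j}=x_{-j}$ for some $j$, and the walk in $T_j$ reaches a leaf. This proves property 1. Property 2 holds by construction and induction. It also shows that only far points are selected.

For property 3, let $p\le x$ be far from $x$, and consider the selection before the final replacement. Let $v$ be the last node on the path of $x$ in the full region tree with $p\in R_v$.

In $T_j$, the point $p$ can be selected only in the unique step in which $p_{-j}$ leaves $D$. It is selected there exactly if it has already left the current region. This happens exactly if $v$ is an inner node and $\pi_v(p)$, $\pi_v(x)$ differ only in coordinate $j$.

By (‡) and induction, a recursive call with a finite answer selects $p$ exactly if it is made at $v$ and $\pi_v(p)$ is far from $\pi_v(x)$. So $p$ is selected exactly once if the descent gets a finite answer at $v$. There are two other possibilities.

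- The descent gets the answer $\infty$ at a node $u$ with $p\in R_u$. Then $\pi_u(p)$ is far from $\pi_u(x)$, and this call selects $p$ once. In each $T_j$, the point $p_{-j}$ leaves $D$ before $p$ leaves the region, so no line tree selects it.
- The descent reaches $v$, and $v$ is a leaf. Then $\phi(p)=\phi(x)=a$, and $p$ is not selected.

The final replacement now gives property 3.

*Size.* Along a line in direction $j$, each of the $B^d$ profiles changes fewer than $K^{d+1}$ times. By (‡), points of the line that agree in all profiles take the same path in $T_j$. So the line meets $B^{d+r}2^{O(w)}$ nodes of $T_j$. Each point of $P$ also lies in $O(B)$ recursive structures. The size per point therefore satisfies
$$\sigma_0=2^{O(w)},\qquad \sigma_r\le2^{O(w)}\big(B\sigma_{r-1}+B^{d+r}\big).$$
The recursion has constant depth, so the number of function values stays $2^{O(w)}$, and $\sigma_r\le2^{O(w)}B^{d+r}$.

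The region tree and the line trees are systems of length $B^r$, and we place them on a path of constant length. The table for $r=0$ and the versions of a catalog are arranged as stars of degree $2^{O(w)}$. Together they form one system of length $B^r$. ∎

### 7.3 The dominance structure

**Theorem 13.** *For constant $d\ge2$, dominance reporting on a set $P$ of at most $n$ points in $\mathbb R^d$ can be solved with size $O^*(|P|\Lambda^{\lfloor d/2\rfloor-1})$ and query time $O(L+w\Lambda^{\lfloor d/2\rfloor-1}+k)$.*

*Proof.* For $d\le3$ we use [1], so let $d\ge4$. Replace the coordinates by ranks, so that input points have distinct even coordinates and queries have odd coordinates in $[2^L]$. Every input point is then far from every query. Fix a constant $g$ with $M=2^{gw}>L^d$.

First assume that all chains in $P$ have fewer than $M$ points. Let $\phi(x)\in[M]$ be the largest size of a chain of input points strictly below $x$. For an input point $p$ and a query $x\ge p$ we have $\phi(p)<\phi(x)$. Write the values of $\phi$ with $g$ digits in base $2^w$.

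For each string $\tau$ of fewer than $g$ digits, let $P_\tau$ contain the points whose value begins with $\tau$. If $\phi(x)$ begins with $\tau$, let $\phi_\tau(x)$ be its next digit. If it begins with a smaller or a larger string, let $\phi_\tau(x)$ be $0$ or $2^w-1$, respectively. Apply Lemma 12 with $r=\kappa$ to every non-empty $P_\tau$ and the non-decreasing function $\phi_\tau$.

A query starts with the empty string and repeatedly appends the returned digit. It stops at $\infty$, at an empty $P_\tau$, or after $g$ rounds. In $O(L)$ time it selects $O(\Lambda)$ catalogs, which contain every $p\le x$ exactly once. In each of them, two coordinates need no further test. The total size is $O^*(|P|\Lambda)$.

For $d\ge6$, we store each catalog recursively in dimension $d-2$. For $d\in\{4,5\}$, at most three coordinates remain, and we apply Lemma 11 once for each label. Both cases give the stated bounds.

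For general $P$ we use filtering search [10]. The *layer* of $p$ is the largest size of a chain ending in $p$. Form groups of $M-1$ consecutive layers and build the structure above for each group. Query the groups in order until one reports nothing.

This is correct because a point dominates a point of every lower layer. For the same reason, at most $2+k/(M-1)$ groups are visited. Each costs $O(w\Lambda^{\lfloor d/2\rfloor-1})\subseteq O(M)$ time besides its output. ∎

By the calculation behind (3), we obtain the following.

**Corollary 14.** *For constant $d\ge4$ and $\log^{\lfloor d/2\rfloor-1+\varepsilon}n\le h\le n$, dominance reporting in $\mathbb R^d$ can be solved with size $O(nh)$ and query time $O(\log n\,(\log n/\log h)^{\lfloor d/2\rfloor-2}+k)$.*

This query time is optimal by [2], since rectangle stabbing in dimension $\lfloor d/2\rfloor$ is a special case.

## 8 Data Structure

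Treating each stabbing or range test as two inequalities can lose a logarithmic factor. The next lemma charges the second inequality of a stabbing test only to the query time, and that of a range test only to the size.

**Lemma 15.** *Consider $c$ one-sided tests, $e$ stabbing tests and $f$ range tests, where $e+f\le2$. Let $\alpha,\beta\ge2$ be constant integers with*
$$\lfloor(c+2e+f)/2\rfloor\le\alpha,\qquad\lfloor(c+e+2f)/2\rfloor\le\beta .$$
*Then $m\le n$ items can be stored in $O^*(m\Lambda^{\beta-1})$ space so that those passing all tests are reported in $O(w\Lambda^{\alpha-1}+k)$ time.*

*Proof.* Theorem 13 with $d=c+2e+2f$ suffices if $d\le5$, if $e+f=0$, or if $e+f=1$ and $c$ is odd. If $e+f=1$ and $c$ is even, regard a one-sided test as a second two-sided test of the same kind. This changes neither floor. So assume $e+f=2$ and $c\ge2$.

*Splitting a two-sided test.* After passing to ranks, the test reads $l<v<r$ for numbers with $\Lambda$ digits of $w$ bits. Number the digit positions from the least significant one. Let $i$ be the highest position in which $l$ and $r$ differ.

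The base-$B$ expansion of $i$ splits the positions below $i$ into at most $\kappa$ *windows*. For each window there is a power $y$ of $B$ such that the window starts and ends at multiples of $y$ and has fewer than $By$ positions. The interval $(l,r)$ is the disjoint union of the following pieces.

- For each window, the numbers that agree with $l$ above the window and exceed $l$ on the window.
- For each window, the numbers that agree with $r$ above the window and are smaller than $r$ on the window.
- The numbers that agree with $l$ and $r$ above position $i$ and lie strictly between them in position $i$.

A *subproblem* is specified by a window, the digits above it and the direction of the comparison. For the last piece, it is specified by $i$, the digits above it and the range of digit $i$, and no comparison remains. A subproblem has *scale* $y$ if the remaining test is a one-sided comparison of at most $y$ digits. Scales are powers of $B$, and the last piece has scale 1.

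For a range test, the interval belongs to the query. Each item is stored in $O^*(\Lambda/y)$ subproblems of scale $y$. A query visits $O(1)$ subproblems and finds them in $O(L)$ time.

For a stabbing test, the interval belongs to the item. We cut each window further into windows of exactly $y$ positions, and we cut the last piece by the value of digit $i$. Each item is then stored in $O^*(1)$ subproblems, and a query visits $O(\Lambda/y)$ subproblems of scale $y$. For a fixed scale and kind of piece, these lie on a root path in a trie of height $\Lambda/y$ and degree $2^{wy}$. We compress this trie, so its size is linear in the number of non-empty subproblems.

*Eliminating a short comparison.* A one-sided comparison of $y$ digits can be eliminated by a range tree of degree $2^w$. Each item is stored in $O^*(y)$ sets. A query selects $O(y)$ disjoint sets along a root path, and they contain exactly the items that pass.

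*Combining the two tests.* Split both two-sided tests, and consider the subproblems with scales $y$ and $z$. Say that a structure has *cost* $Y$ if it takes $O^*(Y)$ space per item and $O(wY)$ time besides the output. For the moment, ignore the additive $L$ in Theorem 13.

Suppose both tests have the same kind. The splitting multiplies the query time (for stabbing) or the size (for range) by $\Lambda^2/(yz)$.

- If $yz\ge\Lambda$, apply Theorem 13 in dimension $c+2$, at cost $\Lambda^{\lfloor c/2\rfloor}$.
- If $yz<\Lambda$, eliminate both comparisons and apply it in dimension $c$, at cost $yz\Lambda^{\lfloor c/2\rfloor-1}$.

In both cases the cost is at most $\Lambda^{\lfloor c/2\rfloor}$, and its product with $\Lambda^2/(yz)$ is at most $\Lambda^{\lfloor c/2\rfloor+1}$. These are the required bounds.

Suppose there is one test of each kind. The splitting multiplies the query time by $\Lambda/y$ and the size by $\Lambda/z$. Eliminate the shorter comparison and apply Theorem 13 in dimension $c+1$, at cost $\min\{y,z\}\Lambda^{\lfloor(c+1)/2\rfloor-1}$. Both products are at most $\Lambda^{\lfloor(c+1)/2\rfloor}$, as required.

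*The additive term.* If Theorem 13 is applied in dimension at least four, the term $L=w\Lambda$ is absorbed. Otherwise we use Lemma 11 in its place. Fix the scales, the kinds of pieces and the subproblems of the range tests. A query makes $O(1)$ such choices. For each, the remaining sets form a system, with the tries outside and the range trees inside.

With two range tests, this system has length $yz<\Lambda$. With two stabbing tests, the range trees have length $yz$ and the whole system has length $\Lambda^2$. With one test of each kind, we count the range tree as having length $y$, so the whole system has length $\Lambda$. In all cases, a trie of degree $2^{wy}$ carries systems of length at least $y$, as Definition 10 requires. Lemma 11 gives the claimed time. ∎

**The data structure.** There are only constantly many certificates for complexities at most $t_q$ and $t_s$. For each of them, we take the stored curves of the required type.

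We first make the joint tests one-sided. For a test $|q_i-s_j|\le\rho$, all stored intervals $[s_j-\rho,s_j+\rho]$ have the same length. Repeatedly choose the smallest right endpoint among the intervals that contain no chosen point yet. The resulting set $Z$ has gaps larger than $2\rho$, so each interval contains exactly one point of $Z$. We group the curves by this point.

Only two groups can pass the test. In the group of the smallest $z\ge q_i$, the test becomes $s_j-\rho\le q_i$. In the group of the largest $z<q_i$, it becomes $q_i\le s_j+\rho$.

We group the curves in this way for all joint tests simultaneously, and keep the non-empty groups in a search tree. For each group and each choice of directions, we build the structure of Lemma 15.

**The query algorithm.** Compute the type of $q$. For every certificate with this query type, find the $O(1)$ relevant groups in $O(\log n)$ time and query their structures. Output a curve only for the first certificate, in a fixed order, that it satisfies together with $q$. This can be checked in constant time.

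*Proof of Theorem 1, part 1.* By Lemma 9 and the definition of a certificate, exactly the curves within distance $\rho$ are output. Each is found $O(1)$ times and output once.

Suppose a certificate has $c$ one-sided or joint tests, $e$ stabbing tests and $f$ range tests. Its tests are vertex-disjoint, so
$$c+2e+f\le t_s\qquad\text{and}\qquad c+e+2f\le t_q .$$
The two left-hand sides differ by at most $e+f\le2$. Hence the first is also at most $t_q+2$, and the second is also at most $t_s+2$. Lemma 15 therefore applies with the values $\alpha$ and $\beta$ of the theorem.

The size is $O^*(n\Lambda^{\beta-1})$, which is $O(nh)$ by (3). The query time is
$$O(w\Lambda^{\alpha-1}+k)=O\big(\log n\,(\log n/\log h)^{\alpha-2}+k\big).\qquad∎$$

If $\min\{t_s,t_q\}\le3$, then $c+2e+2f\le5$ for every certificate. Theorem 13 then gives query time $O(\log n+k)$ with size $O(n\log^{1+\varepsilon}n)$.

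We have not optimized the preprocessing time or the dependence of the constants on $t_s$ and $t_q$. We also leave open whether the optimal query time can be attained with size exactly $O(n(\log n/\log\log n)^{\beta-1})$.
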